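\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Ync}{\Y_{n,c}}
\newcommand{\Ynm}{\Y_{n,m}}
\newcommand{\A}{\mathscr{A}_{n,c}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\title{Yoke Graphs with Arbitrary Capacities:\\ Diameter, Radius and Automorphisms}
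\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoke graphs are flip graphs on binary vectors with a cyclic bucket at each end. Jennings computed their diameter, and also their automorphism group when the number $m$ of binary entries is not $2$. We allow each entry to have an arbitrary positive capacity, and determine the diameter, the radius and the automorphism group for every choice of the parameters. For the original Yoke graphs we obtain a closed formula for the radius, a description of all pairs of antipodes, and the automorphism group in the missing case $m=2$.
\end{abstract}

\section{Introduction}

The vertices of a flip graph are combinatorial objects, and its edges are local moves between them. Jennings \cite{Jpaper,Jthesis} introduced the \emph{Yoke graphs} $\Ynm$ as a common framework for three such graphs: those on colored triangle-free triangulations \cite{AFR}, on arc permutations \cite{ER} and on geometric caterpillars. A vertex of $\Ynm$ is a row of $m$ cells, each holding at most one unit, between two buckets whose contents are counted modulo $n$. A move shifts one unit to a neighboring position.

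Jennings computed the diameter of $\Ynm$ for all $n$ and $m$, and its automorphism group for $m\neq2$. For the triangulation graphs, Adin, Firer and Roichman \cite[Section 5]{AFR} had shown that every vertex has an antipode, and had exhibited antipodes explicitly. To our knowledge, the radius and the antipodes of a general Yoke graph have not been determined. In this paper we study the larger family $\Ync$, in which the $i$th cell holds up to $c_i$ units.

\subsection{Main Results}

Let $n,m\geq1$ and let $c=(c_1,\dots,c_m)$ be a vector of positive integers. Throughout, $N=m+1$, $a_0=0$ and $a_i=c_1+\dots+c_i$. For integers $p\leq q$ put
\[
F(p)=\sum_{i=0}^m|a_i-p|,\qquad E(p,q)=\sum_{i=0}^m\dist(a_i,[p,q]).
\]
Our first result gives both the largest and the smallest eccentricity of a vertex (see Theorems \ref{thm:diam} and \ref{thm:rad}).

\begin{theorem*}
For all $n$ and $c$,
\begin{align*}
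\diam(\Ync)&=\min_{t\in\Z}\max\Big\{F(t+1),\ F(t+n),\ \fl{\tfrac{nN}{2}}+E(t,t+n+1)\Big\},\\
\rad(\Ync)&=\min_{s\in\Z}\max\Big\{\ce{\tfrac{F(s+2)}{2}},\ \ce{\tfrac{F(s+2n)}{2}},\ \ce{\tfrac{(n-1)N}{2}}+\ce{\tfrac{E(s+2,s+2n)}{2}},\\
&\hspace{7.2cm}\fl{\tfrac{nN}{2}}+\ce{\tfrac{E(s,s+2n+2)}{2}}\Big\}.
\end{align*}
\end{theorem*}

For $c=(1,\dots,1)$ both minima can be evaluated (see Corollaries \ref{cor:diam} and \ref{cor:rad}). With $u_+=\max\{u,0\}$ and $F(p)=\sum_{i=0}^m|i-p|$, they become
\begin{align}
\diam(\Ynm)&=\max\Big\{F\big(\fl{\tfrac{m+n}{2}}\big),\ \fl{\tfrac{nN}{2}}+\fl{\tfrac{(m-n)_+^2}{4}}\Big\},\label{eq:diam}\\
\rad(\Ynm)&=\max\Big\{\ce{\tfrac12F\big(\ce{\tfrac m2}+n-1\big)},\ \fl{\tfrac{nN}{2}}+\ce{\tfrac12\fl{\tfrac{(m-2n-1)_+^2}{4}}}\Big\}.\label{eq:rad}
\end{align}
Formula \eqref{eq:diam} is Jennings's diameter theorem, with its cases merged. We strengthen it by finding all pairs of vertices that attain it (Theorem \ref{thm:anti}). For $m\leq n$ they are described by a single congruence, while for $m\geq n+2$ there are at most $6n$ of them.

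Our second result determines the automorphism group with no restriction on the parameters (see Theorem \ref{thm:aut}). Here $C_2$ is the group of order $2$, and $D_n$ is the dihedral group of order $2n$.

\begin{theorem*}
Apart from the cases listed below, $\aut(\Ync)$ is isomorphic to $D_n$ if $c$ is not a palindrome, to $D_{2n}$ if $c$ is a palindrome and $a_m$ is odd, and to $D_n\times C_2$ if $c$ is a palindrome and $a_m$ is even.
\begin{enumerate}
\item If $m=n=1$, the group is $C_2$.
\item If $c=(k)$ and $n=2$, it is $S_4\times C_2$ for $k=2$, and $C_2^{k+1}\rtimes C_2$ otherwise.
\item If $c=(1,1)$, or if $c=(2)$ and $n\geq3$, it is $C_2^n\rtimes D_n$.
\item If $c=(1,k,1)$ and $n=1$, it is $C_2^{2k+1}\rtimes C_2$.
\end{enumerate}
\end{theorem*}

In particular, $\aut(\Y_{n,2})\cong C_2^n\rtimes D_n$. The exceptional graph $\Y_{1,3}$ of \cite{Jthesis} is the first member of the fourth family.

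\subsection{The Structure of the Paper}

Section \ref{sec:yoke} defines $\Ync$ and expresses its metric through partial sums. This is the height function method of Thurston \cite{Th}. See \cite{ST} for the resulting distance formula for tilings, \cite{Gu} for a recent version modulo shifts, and \cite{AFR,ER} for the dominance order in special Yoke graphs.

Section \ref{sec:diam} computes the diameter. The upper bound refines a dichotomy used in \cite[Section 5]{AFR} and in Jennings's treatment of pivots: either some height difference is divisible by $n$, or two routes can be averaged. We apply it only inside a chosen window. The extremal vertices generalize those of \cite[Chapter 4]{Jthesis}. Section \ref{sec:rad} computes the radius, and Section \ref{sec:anti} classifies the antipodes of $\Ynm$.

Section \ref{sec:aut} treats automorphisms. The three fundamental automorphisms are taken from \cite[Chapter 6]{Jthesis}. To show that there are no others, we use squares and half-spaces, as is customary for median graphs (see \cite{Ch}). All proofs are self-contained.

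\section{The Yoke Graphs $\Ync$}\label{sec:yoke}

\subsection{Basic Definitions}

\begin{definition}
The vertices of the \textbf{Yoke graph} $\Ync$ are the vectors $v=(v_0,\dots,v_{m+1})$ with $v_0,v_{m+1}\in\Z_n$, with $v_i\in\{0,\dots,c_i\}$ for $1\leq i\leq m$, and with $\sum_iv_i\equiv0\pmod n$. Two vertices are adjacent if one is obtained from the other by subtracting $1$ from an entry and adding $1$ to a neighboring entry. For $c=(1,\dots,1)$ this graph is $\Ynm$.
\end{definition}

The \textbf{eccentricity} $\ecc(v)$ is the largest distance from $v$ to a vertex. Its maximum is the \textbf{diameter} and its minimum is the \textbf{radius}. Two vertices whose distance is the diameter are \textbf{antipodes}. Reversing $c$ gives an isomorphic graph.

Vectors in $\Z^N$ are indexed by $0,\dots,m$, and $e_0,\dots,e_m$ is the standard basis. We write $a=(a_0,\dots,a_m)$. For $k\in\Z$, the vector $b+k$ is obtained by adding $k$ to every entry of $b$. The symbol $[i\geq j]$ equals $1$ if $i\geq j$, and $0$ otherwise.

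\subsection{Heights and Distance}

\begin{definition}
Let $L$ be the graph on
\[
\{x\in\Z^N:\ 0\leq x_i-x_{i-1}\leq c_i\ \text{ for }1\leq i\leq m\}
\]
in which two vectors are adjacent if they differ by some $\pm e_i$.
\end{definition}

Set $x_i=v_0+\dots+v_i$, using any integer representative of $v_0$. A shift between the entries $i$ and $i+1$ of $v$ changes $x$ by $\pm e_i$. Hence $\Ync$ is the quotient of $L$ by the translation $x\mapsto x+n$. We use vectors in $L$ to denote vertices of $\Ync$.

\begin{definition}
For $b\in\Z^N$ and integers $p\leq q$, let
\[
F_b(p)=\sum_i|b_i-p|,\qquad E_b(p,q)=\sum_i\dist(b_i,[p,q]),\qquad M(b)=\sum_i\min\{(b_i)_+,n\},
\]
and let $\|b\|=\min_{k\in\Z}F_b(kn)$. Thus $F=F_a$ and $E=E_a$.
\end{definition}

\begin{lemma}\label{lem:dist}
The distance between $x$ and $y$ in $L$ is $\sum_i|y_i-x_i|$. Their distance in $\Ync$ is $d(x,y)=\|y-x\|$.
\end{lemma}

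\begin{proof}
The sum is clearly a lower bound for the distance in $L$. If $x\neq y$, we may assume that $y_i>x_i$ for some $i$. Among these indices choose $i$ with $2x_i-a_i$ minimal. If $x_{i+1}=x_i$, then $i+1$ is such an index with a smaller value. If $x_i-x_{i-1}=c_i$, the same is true of $i-1$. Therefore $x+e_i\in L$, and the first statement follows by induction. The second holds because paths in $\Ync$ lift to $L$.
\end{proof}

The following facts are checked entry by entry.

\begin{observation}\label{obs:basic}
Let $b,b'\in\Z^N$, $p\leq q$ and $p'\leq q'$.
\begin{enumerate}
\item $F_b$ is convex, and $F_b(p)+F_b(q)=(q-p)N+2E_b(p,q)$.
\item $F_b(0)=E_b(0,n)+M(b)$ and $F_b(n)=E_b(0,n)+nN-M(b)$. Hence
\[
\|b\|\leq\fl{\tfrac{nN}{2}}+E_b(0,n),
\]
and equality requires $|2M(b)-nN|\leq1$.
\item $E_{b+b'}(p+p',q+q')\leq E_b(p,q)+E_{b'}(p',q')$.
\end{enumerate}
\end{observation}

\section{The Diameter of $\Ync$}\label{sec:diam}

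For $b\in\Z^N$ and $t\in\Z$, denote
\[
\delta_b(t)=\max\Big\{F_b(t+1),\ F_b(t+n),\ \fl{\tfrac{nN}{2}}+E_b(t,t+n+1)\Big\}.
\]
We say that $t$ is \textbf{balanced} for $b$ if $F_b(t)\geq F_b(t+n)$ and $F_b(t+1)\leq F_b(t+n+1)$. Such a $t$ exists, since $F_b(t+n)-F_b(t)$ is nondecreasing in $t$ and ranges from $-nN$ to $nN$.

\begin{theorem}\label{thm:diam}
$\diam(\Ync)=\ecc(0)=\min_t\delta_a(t)$, and the minimum is attained at every $t$ that is balanced for $a$.
\end{theorem}

The theorem follows from Corollary \ref{cor:ecc} with $x=0$, together with Lemma \ref{lem:window}.

\begin{lemma}\label{lem:lower}
Let $t$ be balanced for $b$. For $0\leq j\leq N$ define $b^j\in\Z^N$ by $b^j_i=b_i-t-[i\geq j]$. Then $\|b^N\|=F_b(t+n)$ and $\|b^0\|=F_b(t+1)$. Moreover, some $j$ satisfies $M(b^j)=\fl{nN/2}$, and for every such $j$,
\[
\|b^j\|\geq\fl{\tfrac{nN}{2}}+E_b(t,t+n+1).
\]
\end{lemma}

\begin{proof}
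We have $F_b(q+n)\leq F_b(q)$ for $q\leq t$, and $F_b(q+n)\geq F_b(q)$ for $q\geq t+1$. This gives the values of $\|b^N\|$ and $\|b^0\|$.

By Observation \ref{obs:basic}(2), $M(b^0)\leq nN/2\leq M(b^N)$. Consecutive values of $M(b^j)$ differ by at most $1$, so some $z=b^j$ has $M(z)=\fl{nN/2}$. Then $F_z(0)\leq F_z(n)$. Also $F_z(0)\leq F_z(-n)$, because $M(z+n)\geq M(b^N)\geq nN/2$. By convexity, $\|z\|=F_z(0)=\fl{nN/2}+E_z(0,n)$. Finally, $\dist(z_i,[0,n])\geq\dist(b_i,[t,t+n+1])$ for every $i$.
\end{proof}

\begin{corollary}\label{cor:ecc}
Let $x\in L$, let $b\in\{x,\,a-x\}$, and let $t$ be balanced for $b$. Then $\ecc(x)\geq\delta_b(t)$.
\end{corollary}

\begin{proof}
All capacities are positive, so the vectors with entries $t+[i\geq j]$ and $a_i-t-[i\geq j]$ belong to $L$. The former differ from $x$ by $-x^j$, and the latter by $(a-x)^j$. Apply Lemmas \ref{lem:dist} and \ref{lem:lower}.
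\end{proof}

\begin{lemma}[\sc Window Lemma]\label{lem:window}
For all $x,y\in L$ and $t\in\Z$, we have $d(x,y)\leq\delta_a(t)$.
\end{lemma}

\begin{proof}
Let $z=y-x$. Since $|z_i-z_{i-1}|\leq c_i$, there is a function $g:\Z\to\Z$ with steps in $\{-1,0,1\}$ such that $g(a_i)=z_i$ for all $i$.

\emph{Case 1: $n$ divides $g(q)$ for some $q\in[t+1,t+n]$.} Then
\[
\|z\|\leq\sum_i|g(a_i)-g(q)|\leq F(q)\leq\max\{F(t+1),F(t+n)\}.
\]

\emph{Case 2: there is no such $q$.} After adding a multiple of $n$ to $z$ and $g$, we may assume that $g$ maps $[t+1,t+n]$ into $[1,n-1]$. It then maps $[t,t+n+1]$ into $[0,n]$. Hence $\dist(z_i,[0,n])\leq\dist(a_i,[t,t+n+1])$ for all $i$, and Observation \ref{obs:basic}(2) applies.
\end{proof}

\begin{corollary}\label{cor:diam}
The diameter of $\Ynm$ is given by \eqref{eq:diam}.
\end{corollary}

\begin{proof}
Here $F(q)$ is a strictly increasing function of $|q-m/2|$ on the integers. Thus $t=\fl{(m-n)/2}$ is balanced, and $F(t+1)\leq F(t+n)$. Adding two triangular numbers gives, for $k\geq0$,
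\begin{equation}\label{eq:E}
E(u,u+k+1)=\fl{\tfrac{(m-k)_+^2}{4}}\quad\text{whenever }\big|u-\tfrac{m-k-1}{2}\big|\leq\tfrac12.
\end{equation}
Take $u=t$ and $k=n$.
\end{proof}

\section{The Radius of $\Ync$}\label{sec:rad}

For $s\in\Z$ write $\ell=s+2$ and $r=s+2n$, and denote
\[
\rho(s)=\max\Big\{\ce{\tfrac{F(\ell)}{2}},\ \ce{\tfrac{F(r)}{2}},\ \ce{\tfrac{(n-1)N}{2}}+\ce{\tfrac{E(\ell,r)}{2}},\ \fl{\tfrac{nN}{2}}+\ce{\tfrac{E(s,r+2)}{2}}\Big\}.
\]

\begin{theorem}\label{thm:rad}
$\rad(\Ync)=\min_s\rho(s)$.
\end{theorem}

The lower bound is Lemma \ref{lem:radlower}. For the upper bound we construct, for each $s$, a vertex of eccentricity at most $\rho(s)$. Lemmas \ref{lem:hit} and \ref{lem:miss} verify this bound in two cases, parallel to those of the Window Lemma.

\subsection{The Lower Bound}

\begin{lemma}\label{lem:radlower}
For every $x\in L$ there is an $s$ with $\rho(s)\leq\ecc(x)$.
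\end{lemma}

\begin{proof}
Let $d=\ecc(x)$, let $b\in\{x,a-x\}$, and let $t$ be balanced for $b$. By Corollary \ref{cor:ecc},
\[
F_b(t+1)\leq d,\qquad F_b(t+n)\leq d,\qquad E_b(t,t+n+1)\leq d-\fl{\tfrac{nN}{2}}.
\]
By Observation \ref{obs:basic}(1), the first two inequalities imply
\[
E_b(t+1,t+n)\leq d-\ce{\tfrac{(n-1)N}{2}}.
\]
Let $s$ be the sum of the values of $t$ chosen for $x$ and for $a-x$. Add each of the four inequalities for $x$ to the corresponding one for $a-x$. Observation \ref{obs:basic}(3) then gives $\rho(s)\leq d$.
\end{proof}

\subsection{A Central Vertex}

Fix $s$ and write $\rho=\rho(s)$. Reversing $c$ and reflecting the interval $[s,r+2]$ accordingly preserves $\rho$. We may therefore assume that $F(\ell)\leq F(r)$.

\begin{definition}
Call $a_i$ \textbf{marked} if $a_i\not\equiv s\pmod2$. Set $\epsilon_i=0$ if $a_i$ is not marked. To the marked points smaller than $r$, in increasing order, assign $\epsilon_i=1,-1,1,\dots$. To the marked points larger than $r$, in decreasing order, also assign $\epsilon_i=1,-1,1,\dots$. Define
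\[
x_i=\tfrac12(a_i-s+\epsilon_i),\qquad\lambda(q)=\sum_{a_i<q}\epsilon_i,\qquad\mu(q)=\sum_{a_i>q}\epsilon_i,\qquad\Sigma=\sum_i\epsilon_i.
\]
\end{definition}

If $c_i=1$, then exactly one of $a_{i-1}$ and $a_i$ is marked. Hence $|\epsilon_i-\epsilon_{i-1}|\leq c_i$ for every $i$, and $x\in L$.

\begin{observation}\label{obs:signs}
We have $\lambda(q)\in\{0,1\}$ for $q\leq r$, and $\mu(q)\in\{0,1\}$ for $q\geq r$. If $q\equiv s\pmod2$, then $\lambda(q)+\mu(q)=\Sigma$. Consequently $\Sigma\in\{0,1,2\}$, all values of $\lambda$ and $\mu$ lie in $\{0,1,\Sigma-1,\Sigma\}$, and any two of these values differ by at most $2$.
\end{observation}

Now fix $y\in L$ and let $w=2(y-x)$. The $i$th difference of the sequence $2y_i-a_i+s$ has the parity of $c_i$ and absolute value at most $c_i$. So there is a function $g:\Z\to\Z$ with steps $\pm1$ such that $g(a_i)=2y_i-a_i+s$. Note that
\[
w_i=g(a_i)-\epsilon_i,\qquad g(q)\equiv q-s\pmod2.
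\]
Replacing $y$ by $y+kn$ adds $2kn$ to $g$. By Lemma \ref{lem:dist} and Observation \ref{obs:basic}(2),
\begin{equation}\label{eq:two}
2d(x,y)\leq\min_kF_w(2kn),\qquad2d(x,y)\leq2\fl{\tfrac{nN}{2}}+E_{\pm w}(0,2n).
\end{equation}
The right-hand sides are even, since all entries of $w$ are even.

\begin{lemma}[\sc One-Sided Lemma]\label{lem:side}
Let $p\equiv s\pmod2$, let $h\geq0$ be even, and assume that $g(p)\in[0,h]$. Put
\[
\Delta^+=\sum_{a_i>p}\big(\dist(w_i,[0,h])-|a_i-p|\big).
\]
\begin{enumerate}
\item $\Delta^+\leq|\mu(p)|$.
\item If $\Delta^+=\mu(p)=1$ and $\mu(q)\geq0$ for all $q\geq p$, then $g(p)=0$ and $g(a_i)=-|a_i-p|$ whenever $a_i>p$.
\end{enumerate}
The same holds for the sum $\Delta^-$ over $a_i<p$, with $\lambda$ in place of $\mu$ and $q\leq p$ in place of $q\geq p$.
\end{lemma}

\begin{proof}
Let $q$ be the first integer after $p$ with $g(q)\in[0,h]$, or $q=\infty$ if there is none. Strictly between $p$ and $q$, the function $g$ stays on one side of $[0,h]$. Let $\eta=1$ if it stays below, and $\eta=-1$ otherwise. For $p<a_i<q$,
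\[
\dist(w_i,[0,h])=\dist(g(a_i),[0,h])+\eta\epsilon_i\leq a_i-p+\eta\epsilon_i.
\]
If there is no $a_i\geq q$, then $\Delta^+\leq\eta\mu(p)$. Both statements follow, since in (2) we must have $\eta=1$ and equality in every term.

Otherwise, let $a_i\geq q$. Then $|w_i-g(q)|\leq a_i-q+1$, and we claim that $\dist(w_i,[0,h])\leq a_i-p-1$. This is clear if $q\geq p+2$. If $q=p+1$, it holds because $g(q)$ is odd and so lies in $[1,h-1]$. Therefore
\[
\Delta^+\leq|\mu(p)-\mu(q-1)|-1\leq1.
\]
Since $\Delta^+\equiv\mu(p)\pmod2$, statement (1) follows. Under the assumptions of (2) we have $\mu(q-1)\in\{0,1,2\}$, so the same bound gives $\Delta^+\leq0$, which is impossible. The proof for $\Delta^-$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:hit}
If $2n$ divides $g(p)$ for some $p\in[\ell,r]$, then $d(x,y)\leq\rho$.
\end{lemma}

\begin{proof}
We may assume that $g(p)=0$. Then $p\equiv s\pmod2$. Lemma \ref{lem:side} with $h=0$ gives
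\[
F_w(0)=F(p)+\Delta^-+\Delta^+,\qquad\Delta^-+\Delta^+\leq\lambda(p)+|\Sigma-\lambda(p)|\leq2.
\]
Also $F(p)\leq F(r)\leq2\rho$. Since $F_w(0)$ is even, \eqref{eq:two} completes the proof unless
\[
F(p)=F(r)=2\rho\qquad\text{and}\qquad\Delta^-+\Delta^+=2.
\]
Assume that these equalities hold.

We claim that the number of marked points between $p$ and $r$ is even. This is trivial for $p=r$. If $\ell<p<r$, then convexity forces $F$ to be constant on $[\ell,r]$, so no $a_i$ lies strictly between $\ell$ and $r$. Suppose that $p=\ell$, and put $K=(n-1)N$. By Observation \ref{obs:basic}(1), $E(\ell,r)=2\rho-K$. The third term in the definition of $\rho$ is then $\rho+\ce{K/2}-\fl{K/2}$, so $K$ is even. On the other hand,
\[
K=F(\ell)-E(\ell,r)=\sum_i\min\{(a_i-\ell)_+,\,r-\ell\},
\]
and the odd terms of this sum correspond exactly to the marked points between $\ell$ and $r$. This proves the claim.

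It follows that $\lambda(p)=\lambda(r)$ and $\mu(p)=\mu(r)$ both lie in $\{0,1\}$. Hence both equal $1$, and $\Delta^-=\Delta^+=1$. Thus $\Sigma=2$, so $\lambda$ and $\mu$ are nonnegative everywhere. By Lemma \ref{lem:side}(2),
\[
-w_i=|a_i-p|+\epsilon_i\geq0\qquad\text{for all }i.
\]

Suppose that $n\geq2$. Then
\[
E_{-w}(0,2n)=E(p-2n,p+2n)+\lambda(p-2n)+\mu(p+2n).
\]
The interval $[p-2n,p+2n]$ strictly contains $[s,r+2]$, and each of the last two terms is $0$ or $1$. If both are $1$, then there are points $a_i$ on both sides of the larger interval, so $E(p-2n,p+2n)<E(s,r+2)$. In every case $E_{-w}(0,2n)\leq E(s,r+2)+1$. The left-hand side is even, and \eqref{eq:two} gives $d(x,y)\leq\rho$.

Suppose that $n=1$, so that $p=r$. The marked points nearest to $r$ on either side have $\epsilon_i=1$, because $\lambda(r)=\mu(r)=1$. Hence $w_i\leq-2$ whenever $a_i\neq p$. There are at least two such indices, and at most one other index, for which $w_i=0$. Therefore $F_w(-2)\leq F_w(0)-2=2\rho$.
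\end{proof}

\begin{lemma}\label{lem:miss}
If $2n$ does not divide $g(p)$ for any $p\in[\ell,r]$, then $d(x,y)\leq\rho$.
\end{lemma}

\begin{proof}
We may assume that $g$ maps $[\ell,r]$ into $[1,2n-1]$. The values $g(\ell)$ and $g(r)$ are even, so they lie in $[2,2n-2]$. In particular $n\geq2$. It follows that $g(s),g(r+2)\in[0,2n]$, and that $w_i\in[0,2n]$ whenever $a_i\in[s,r+2]$.

Write $E_0=E(s,r+2)$. Apply Lemma \ref{lem:side} with $h=2n$, to the left of $s$ and to the right of $r+2$. It gives
\[
E_w(0,2n)=E_0+\Delta^-+\Delta^+,\qquad\Delta^-\leq\lambda(s)\leq1,\qquad\Delta^+\leq\mu(r+2)\leq1.
\]
If $\Delta^-+\Delta^+\leq1$, then we are done by \eqref{eq:two} and parity.

Otherwise $\Delta^\pm=\lambda(s)=\mu(r+2)=1$, and $E_0$ is even. At least two points $a_i$ lie outside $[s,r+2]$. By Lemma \ref{lem:side}(2), $w_i\leq0$ at every such point, and $g(s)=g(r+2)=0$. The interval $[s,r+2]$ has length $2n+2$. So $g\leq n$ on this interval, except possibly at its midpoint, where $g\leq n+1$. The sum of $\epsilon_i$ over this interval is $\Sigma-2\geq-2$. Hence
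\[
F_w(0)=E_0+2+\sum_{a_i\in[s,r+2]}w_i\leq E_0+2+n(N-2)+3=E_0+nN-2n+5.
\]
For $n\geq3$ this gives $F_w(0)\leq E_0+2\fl{nN/2}\leq2\rho$. For $n=2$ the same conclusion holds because $F_w(0)-E_0$ is even.
\end{proof}

This completes the proof of Theorem \ref{thm:rad}.

\begin{corollary}\label{cor:rad}
The radius of $\Ynm$ is given by \eqref{eq:rad}.
\end{corollary}

\begin{proof}
The functions $\max\{F(\ell),F(r)\}$, $E(\ell,r)$ and $E(s,r+2)$ are convex in $s$ and symmetric about $m/2-n-1$. So $\rho$ is minimized at $s=\ce{m/2}-n-1$, where $F(\ell)\leq F(r)$. The fourth term of $\rho(s)$ is evaluated by \eqref{eq:E} with $k=2n+1$.

By Observation \ref{obs:basic}(1), $(n-1)N+E(\ell,r)\leq F(r)$. The two summands are not both odd, since for odd $N$ the number $E(\ell,r)$ is even by symmetry. Therefore the third term of $\rho(s)$ is at most $\ce{F(r)/2}$.
\end{proof}

\begin{remark}
We do not obtain a formula for the eccentricity of every individual vertex. The lower bound of Corollary \ref{cor:ecc} suffices for the diameter and the radius, but it is not always exact. For example, let $n=1$, $c=(3,1,3)$ and $x=(0,0,0,3)$. The corollary gives only $\ecc(x)\geq5$, whereas $(0,3,3,3)$ is at distance $6$ from $x$.
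\end{remark}

\section{Antipodes in $\Ynm$}\label{sec:anti}

In this section $c=(1,\dots,1)$. Put $t=\fl{(m-n)/2}$ and $p=t+n$. Denote the two terms in \eqref{eq:diam} by
\[
d_1=F(p),\qquad d_2=\fl{\tfrac{nN}{2}}+\fl{\tfrac{(m-n)_+^2}{4}}.
\]
We use the vectors $a^j$ of Lemma \ref{lem:lower}, with entries $i-t-[i\geq j]$. Two vectors $z$ and $z'$ are \textbf{equivalent} if $z'=\pm z+kn$ for some $k\in\Z$.

\begin{definition}
A vector $z\in\Z^N$ has \textbf{type I} if it is equivalent to $a-p$ or to $a-(m-p)$. It has \textbf{type II} if one of the following holds:
\begin{enumerate}
\item $m\leq n+1$ and $\sum_iz_i\equiv\pm\fl{nN/2}\pmod{nN}$;
\item $m\geq n+2$, the difference $m-n$ is odd, and $z$ is equivalent to $a^{\fl{N/2}}$ or to $a^{\ce{N/2}}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:anti}
Two vertices $x$ and $y$ of $\Ynm$ are antipodes if and only if either $d_1\geq d_2$ and $y-x$ has type I, or $d_2\geq d_1$ and $y-x$ has type II.
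\end{theorem}

\begin{proof}
Reversing the order of the entries preserves $\|z\|$ and type I. It also preserves type II, since for odd $m-n$ we have $n-a^j_{m-i}=a^{N-j}_i$. For $m\geq n+2$, Observation \ref{obs:basic}(1) and direct summation give the following.
\begin{itemize}
\item If $m-n$ is even, then $d_1=d_2+(m-n)/2>d_2$.
\item If $m-n$ is odd, then $F(p+1)=d_1+n$ and $d_2=d_1+n-\ce{N/2}$. Moreover, $M(a^j)=(n-1)N/2+j$ for $t+1\leq j\leq p+1$.
\end{itemize}
By Lemma \ref{lem:lower} and reversal, vectors of type I have $\|z\|=d_1$. Vectors of type II have $\|z\|\geq d_2$. For $m\geq n+2$ this again follows from Lemma \ref{lem:lower} and reversal, and for $m\leq n+1$ it follows from $F_z(kn)\geq|\sum_iz_i-knN|$. This proves sufficiency.

Conversely, let $z=y-x$ satisfy $\|z\|=\max\{d_1,d_2\}$.

Assume first that $m\leq n+1$. Passing to an equivalent vector, we may assume that $0\leq\sum_iz_i\leq nN/2$. If $z$ is nonnegative, then $\|z\|\leq\sum_iz_i\leq d_2$, so $d_2\geq d_1$ and $z$ has type II. Otherwise $z$ has entries of both signs, so $z_q=0$ for some $1\leq q\leq m-1$. Since $p\geq m-1$, we get $\|z\|\leq F(q)\leq d_1$. Equality forces $q\in\{p,m-p\}$ and $|z_i|=|i-q|$ for all $i$. Hence $d_1\geq d_2$ and $z$ has type I.

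Assume now that $m\geq n+2$. Equality must hold in the proof of Lemma \ref{lem:window}, and we consider its two cases.

\emph{Case 1.} Here $d_1\geq d_2$. After a shift, $|z_i|=|i-q|$ for some $q\in\{p,m-p\}$. By reversal we may take $q=m-p\geq1$. If $z$ does not have type I, then up to sign $z_i=|i-q|$, and
\[
F_z(n)=F(q+n)-2\sum_{k=1}^q\min\{k,n\}.
\]
If $m-n$ is even, then $q+n=p$, so $F_z(n)<d_1$, a contradiction. If $m-n$ is odd, then $F(q+n)=d_1+n$ and $q=(N-n)/2\geq2$. Also $2q\geq n-1$, because $n\leq\ce{N/2}$. The subtracted quantity is $2q$ for $n=1$, and at least $2q+2$ for $n\geq2$. It therefore exceeds $n$, which gives the same contradiction.

\emph{Case 2.} Here $d_2\geq d_1$, so $m-n$ is odd and $N\geq n+4$. After a shift, $|2M(z)-nN|\leq1$ and $\dist(z_i,[0,n])=\dist(i,[t,p+1])$ for all $i$. There are indices on both sides of $[t,p+1]$. Hence $z_t,z_{p+1}\in\{0,n\}$, and outside this interval $z$ moves away from $[0,n]$ at unit speed. Replacing $z$ by $n-z$ if necessary, assume that $z_t=0$.

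If $z_{p+1}=0$, then $M(z)\leq(n+1)^2/4<\fl{nN/2}$, a contradiction. So $z$ rises by $n$ over the $n+1$ steps from $t$ to $p+1$. Exactly one of these steps is flat, and $z=a^j$ for some $t+1\leq j\leq p+1$. The condition on $M(z)$ now reads $|2j-N|\leq1$, so $z$ has type II.
\end{proof}

If $m\leq n$, then $F(t)+F(p)=nN$, so $\sum_i(p-i)=d_1\leq d_2$. In this range the antipodes are therefore exactly the pairs of type II. In general, a vector with $f$ flat steps is the difference of at most $2^fn$ ordered pairs of vertices. So for $m\geq n+2$ there are at most $2n+4n$ unordered pairs of antipodes.

\section{Automorphisms of $\Ync$}\label{sec:aut}

\subsection{Fundamental Automorphisms}

\begin{definition}
Define automorphisms of $L$ by $\varphi(x)=x+1$ and $\tau(x)=a-x$. If $c$ is a palindrome, define also $\psi(x)_i=-x_{m-i}$. Let $G$ be the group generated by these two or three maps, and let $\A$ be the group that $G$ induces on $\Ync$.
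\end{definition}

If $nN\geq3$, then the projection $L\to\Ync$ is a covering map. Indeed, distinct vectors with the same image are at distance at least $nN$ in $L$.

\begin{lemma}\label{lem:A}
Let $nN\geq3$. If $c$ is not a palindrome, then $\A\cong D_n$. If $c$ is a palindrome, then $\A\cong D_{2n}$ for odd $a_m$, and $\A\cong D_n\times C_2$ for even $a_m$.
\end{lemma}

\begin{proof}
By uniqueness of lifts, $\A\cong G/\langle\varphi^n\rangle$. The group $\langle\varphi,\tau\rangle$ is infinite dihedral, which settles the first case.

For a palindrome, $\tau\psi$ commutes with $\varphi$, and $(\tau\psi)^2=\varphi^{a_m}$. Let $\theta=\varphi^{-\fl{a_m/2}}\tau\psi$. Then $\theta(0)\neq0$ and $\tau\theta\tau=\theta^{-1}$. If $a_m$ is odd, then $\theta^2=\varphi$, so $G=\langle\theta,\tau\rangle$ is infinite dihedral and $\varphi^n=\theta^{2n}$. If $a_m$ is even, then $\theta$ is a central involution, so $G=\langle\varphi,\tau\rangle\times\langle\theta\rangle$.
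\end{proof}

\subsection{The Automorphism Group of $\Ync$}

\begin{theorem}\label{thm:aut}
$\aut(\Ync)=\A$, except possibly in the following cases:
\begin{enumerate}
\item $m=n=1$, where $\aut(\Ync)\cong C_2$;
\item $c=(k)$ and $n=2$, where it is $S_4\times C_2$ for $k=2$ and $C_2^{k+1}\rtimes C_2$ otherwise;
\item $c=(1,1)$, or $c=(2)$ and $n\geq3$, where it is $C_2^n\rtimes D_n$;
\item $c=(1,k,1)$ and $n=1$, where it is $C_2^{2k+1}\rtimes C_2$.
\end{enumerate}
\end{theorem}

Lemmas \ref{lem:lift} and \ref{lem:L} prove the theorem when $nN\geq5$ and $a_m\geq3$. The remaining parameters are covered by Lemmas \ref{lem:thin} and \ref{lem:small}.

\begin{lemma}\label{lem:lift}
If $nN\geq5$, then every automorphism of $\Ync$ lifts to an automorphism of $L$.
\end{lemma}

\begin{proof}
We first show that a closed walk in $L$ can be contracted to its base point $o$ by deleting backtracks and moving across $4$-cycles. Let $x\neq o$ be a vertex of the walk farthest from $o$. Its neighbors $x'$ and $x''$ on the walk are closer to $o$. If $x'=x''$, delete the backtrack. Otherwise $x'+x''-x$ is the entrywise median of $x'$, $x''$ and $o$. It lies in $L$, because $L$ is closed under entrywise maxima and minima. Replace $x$ by this vertex. Both operations decrease the sum of the distances from $o$, so the process terminates.

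Let $f\in\aut(\Ync)$, and fix a preimage $o'\in L$ of $f(0)$. Given $x\in L$, take a walk from $0$ to $x$, project it, apply $f$, and lift the result starting at $o'$. Let $\tilde f(x)$ be the endpoint. Since $nN>4$, closed walks of length $4$ in $\Ync$ lift to closed walks. By the first paragraph, $\tilde f(x)$ does not depend on the chosen walk. The map $\tilde f$ preserves adjacency, and the lift of $f^{-1}$ that sends $o'$ to $0$ is its inverse.
\end{proof}

\begin{lemma}\label{lem:L}
If $a_m\geq3$, then $\aut(L)=G$.
\end{lemma}

\begin{proof}
Let $U_{i,k}=\{x\in L:x_i\geq k\}$. By Lemma \ref{lem:dist}, the sets $U_{i,k}$ and their complements are exactly the sets of vertices that are closer to one end of an edge than to the other. Hence every $f\in\aut(L)$ permutes this family. Any two sets $U_{i,k}$ have finite symmetric difference. So $f$ maps either all of them or none of them to complements. Composing with $\tau$ if necessary, assume that $f$ permutes the sets $U_{i,k}$.

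The least value of $x_i$ on $U_{j,l}$ is $l-(a_j-a_i)_+$. Thus $U_{j,l}\subseteq U_{i,k}$ if and only if $k\leq l$ and $k-a_i\leq l-a_j$. Identify $U_{i,k}$ with the point $(k,k-a_i)\in\Z^2$. Then $f$ induces an automorphism of the poset
\[
P=K_0\cup\dots\cup K_m,\qquad K_i=\{(k,k-a_i):k\in\Z\},
\]
with the product order. This automorphism determines $f$, because a vertex is determined by the sets that contain it.

An element of $K_i$ is incomparable with exactly $|a_i-a_j|-1$ elements of $K_j$, for each $j\neq i$. It is therefore incomparable with $F(a_i)-m$ elements in all. Reversing $c$ if necessary, assume that $F(a_0)\geq F(a_m)$. The convex function $F$ has a corner at each $a_i$, so $F(a_i)<F(a_0)$ for $0<i<m$. Hence $f$ preserves either $K_0$ or $K_0\cup K_m$.

The incomparability graph on $K_0\cup K_m$ is bipartite, with parts $K_0$ and $K_m$, and has no isolated vertices. It is connected, since for $a_m\geq3$ both $(k,k)$ and $(k+1,k+1)$ are incomparable with $(k+2,k+2-a_m)$. It follows that $f(K_0)$ is $K_0$ or $K_m$. Both chains are isomorphic to $\Z$. After composing with a power of $\varphi$, either $f(k,k)=(k,k)$ for all $k$, or $f(k,k)=(k+a_m,k)$ for all $k$.

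For $(p,q)\in P$, the least $k$ with $(p,q)\leq(k,k)$ is $p$, and the greatest $k$ with $(k,k)\leq(p,q)$ is $q$. In the first case $f$ is therefore the identity. In the second case the same comparisons give $f(p,q)=(q+a_m,p)$. Then the set $\{a_0,\dots,a_m\}$ is invariant under $u\mapsto a_m-u$, so $c$ is a palindrome. The map $\tau\psi$ agrees with $f$ on $K_0$, and the first case shows that $f=\tau\psi$.
\end{proof}

\begin{lemma}\label{lem:thin}
Theorem \ref{thm:aut} holds if $m=1$ and $n\leq2$, and also if $a_m\leq2$.
\end{lemma}

\begin{proof}
Let $c=(k)$. For $n=1$ the graph is a path. For $n=2$ it consists of $k+1$ layers of two vertices each, with consecutive layers completely joined. For $k=2$ this is $K_{2,4}$. For $k\neq2$ the layers are the classes of vertices with equal neighborhoods. An automorphism then preserves or reverses the order of the layers, and acts arbitrarily within each.

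Let $n\geq3$. For $c=(1)$ the graph is a cycle of length $2n$, whose group $D_{2n}$ equals $\A$ by Lemma \ref{lem:A}. For $c=(2)$ it consists of $n$ cyclically ordered vertices of valency $4$, with consecutive ones joined by two paths of length $2$. Its group is $C_2^n\rtimes D_n$.

Finally, let $c=(1,1)$ and $n\geq1$. The $2n$ vertices with $v_1\neq v_2$ have valency $3$. They are cyclically ordered, and consecutive ones are joined alternately by an edge and by two paths of length $2$. Interchanging the two paths of a pair gives a normal subgroup $C_2^n$. The quotient is the group $D_n$ of symmetries of the alternating cycle, and $\langle\varphi,\psi\rangle$ induces a complement.
\end{proof}

\begin{lemma}\label{lem:small}
Theorem \ref{thm:aut} holds if $n=1$ and $m\in\{2,3\}$.
\end{lemma}

\begin{proof}
We write vertices as $(v_1,\dots,v_m)$. The only vertices of valency $2$ are $0$ and $c$, and $\tau$ interchanges them. If $c$ is a palindrome, then $\psi$ fixes $0$ and interchanges its two neighbors. Outside case 4 of the theorem, it therefore suffices to prove two statements about an automorphism $f$ that fixes $0$:
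\begin{itemize}
\item[(a)] if $f$ fixes both neighbors of $0$, then $f$ is the identity;
\item[(b)] if $f$ interchanges them, then $c_1=c_m$.
\end{itemize}

Let $m=2$. The graph is a parallelogram in the triangular lattice, with sides $c_1$ and $c_2$. Each edge lies in one or two triangles, and the triangles are connected through shared edges. The vertex $0$ and its neighbors form a triangle, which gives (a). The boundary cycle consists of the edges that lie in only one triangle, so $f$ preserves it. Along this cycle, the first vertex of valency $3$ occurs $c_1$ steps from $0$ in one direction and $c_2$ steps from $0$ in the other. This gives (b).

Let $m=3$. By Lemma \ref{lem:dist}, the distance from $v$ to $0$ is $v_1+2v_2+v_3$. Call it the \emph{level} of $v$. Let $\bar v=(v_1,v_3)$, regarded as a vertex of the grid graph $\Gamma$ on $[0,c_1]\times[0,c_3]$. A vertex is determined by $\bar v$ and its level. Two vertices are adjacent exactly when their images are adjacent in $\Gamma$ and their levels differ by $1$.

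If $c=(1,k,1)$, then $\Gamma$ is a $4$-cycle. Each of the levels $1,\dots,2k+1$ has two vertices, the levels $0$ and $2k+2$ have one, and consecutive levels are completely joined. The group is thus $C_2^{2k+1}\rtimes C_2$.

Assume now that $(c_1,c_3)\neq(1,1)$. Let $B(v)\subseteq\Gamma$ be the image of the set of neighbors of $v$ on the level below it. If $v_2\geq1$, then $B(v)$ is the whole neighborhood of $\bar v$ in $\Gamma$. If $v_2=0$, it consists of the neighbors of $\bar v$ with smaller coordinate sum. Suppose that $v\neq v'$ have the same level, which is at least $2$, and that $B(v)=B(v')$.
\begin{itemize}
\item We cannot have $v_2,v'_2\geq1$, since distinct vertices of $\Gamma$ have distinct neighborhoods.
\item We cannot have $v_2=v'_2=0$, since a point of $\Gamma$ with coordinate sum at least $2$ is determined by its smaller neighbors.
\item If $v_2=0<v'_2$, then every neighbor of $\bar v'$ has a larger coordinate sum than $\bar v'$. Hence $v'=(0,1,0)$ and $v=(1,0,1)$. Here $v'$ has valency $4$, while $v$ has valency at least $5$.
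\end{itemize}
So a vertex of level at least $2$ is determined by its valency and its neighbors on the level below. Induction on the level gives (a). The vertices with exactly one neighbor on the level below are $(k,0,0)$ and $(0,0,k)$, with $k\geq1$. They form two paths, with $c_1$ and $c_3$ vertices, starting at the two neighbors of $0$. This gives (b).
\end{proof}

\begin{thebibliography}{9}

\bibitem{AFR} R.~M. Adin, M. Firer and Y. Roichman, \emph{Triangle-free triangulations}, Adv. in Appl. Math. 45 (2010), 77--95; arXiv:0901.4299.

\bibitem{Ch} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

\bibitem{ER} S. Elizalde and Y. Roichman, \emph{Arc permutations}, J. Algebraic Combin. 39 (2014), 301--334; arXiv:1210.6056.

\bibitem{Gu} C. Gupta, \emph{Height functions on the $m\times n$ Miura-ori flip graph: degree sequence and diameter}, arXiv:2606.22614.

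\bibitem{Jpaper} R.~H. Jennings, \emph{Flip graphs, Yoke graphs and diameter}, S\'em. Lothar. Combin. 79 (2020), Article B79f; arXiv:1802.00869.

\bibitem{Jthesis} R.~H. Jennings, \emph{Flip Graphs}, Ph.D. thesis, Bar-Ilan University, 2020; arXiv:2012.09010.

\bibitem{ST} N.~C. Saldanha and C. Tomei, \emph{An overview of domino and lozenge tilings}, arXiv:math/9801111.

\bibitem{Th} W.~P. Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly 97 (1990), 757--773.

\end{thebibliography}

\end{document}
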